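\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\IIone}{\mathrm{II}_1}

\title{Exactness of groups and locally reflexive models\\ of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
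\maketitle

\begin{abstract}
A locally reflexive model of a von Neumann algebra is a weakly dense
locally reflexive $C^*$-subalgebra. We prove that a countable group $G$
is exact if and only if every tracial crossed product $D''\rtimes G$,
with $D$ a separable nuclear $C^*$-algebra, has such a model. In
particular, every nonexact group acts on the hyperfinite $\IIone$ factor
$R$ so that no weakly dense $C^*$-subalgebra of $R\rtimes G$ is locally
reflexive. The ultrapower of $R$ has no locally reflexive model either.
If $G$ contains an expander, the same holds for all its Bernoulli crossed
products, and so for the factors $L(K\wr G)$.
\end{abstract}

\section{Introduction}

Local reflexivity, introduced by Effros and Haagerup \cite{EH}, carries
estimates for minimal tensor norms from a $C^*$-algebra to the von Neumann
algebras that it generates. Ozawa's proof of solidity \cite{OzS}, for
example, begins with a weakly dense locally reflexive $C^*$-subalgebra.
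We call such a subalgebra a \emph{locally reflexive model}. Exact
$C^*$-algebras are locally reflexive, and a von Neumann algebra with a
weakly dense exact $C^*$-subalgebra is weakly exact. Kirchberg asked
whether local reflexivity implies exactness, and whether every von Neumann
algebra is weakly exact \cite{Kir95,Kir2011}. Both answers are negative.
Ozawa proved that $L(G)$ is weakly exact only when $G$ is exact
\cite{OzW}. Zhao and Dong established a series of permanence properties
of local reflexivity \cite{ZD1} and then constructed a nonexact group
with locally reflexive reduced $C^*$-algebra \cite{ZD2}. Failure of weak
exactness therefore does not rule out a locally reflexive model. To our
knowledge, no von Neumann algebra without one has been found before.

We show that such algebras exist, and that they arise from every nonexact
group. Thus local reflexivity does imply exactness of a group once it is
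required for all nuclear coefficient algebras, even if the dense
subalgebra may be chosen freely.

\begin{theorem}[Exactness from locally reflexive models]\label{thm:main}
For a countable group $G$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $G$ is exact.
\item[\rm(ii)] Whenever $G$ acts on a separable unital nuclear
  $C^*$-algebra $D$ and preserves a tracial state $\tau$, the von Neumann
  algebra $\pi_\tau(D)''\rtimes G$ has a locally reflexive model.
\item[\rm(iii)] Each of these crossed products embeds in a tracial
  von Neumann algebra that has a locally reflexive model.
\end{enumerate}
\end{theorem}

Throughout, $R$ is the hyperfinite $\IIone$ factor and $\U$ is a free
ultrafilter on $\N$.

\begin{corollary}[Factors and ultrapowers]\label{cor:factors}
\leavevmode
\begin{enumerate}
\item[\rm(a)] Every countable nonexact group $G$ has an outer action on
  $R$ for which the $\IIone$ factor $R\rtimes G$ has no locally reflexive
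  model.
\item[\rm(b)] Some separable $\IIone$ subfactor of $R^\U$ has no locally
  reflexive model. No ultrapower $N^\U$ of a $\IIone$ factor has one.
\end{enumerate}
\end{corollary}

The action in Theorem~\ref{thm:main} is built for the purpose. For a
smaller class of groups, Bernoulli actions suffice. We say that $G$
\emph{contains an expander} if the Cayley graph of some finitely generated
subgroup contains an expander sequence as subgraphs. Such groups exist
by Osajda's theorem \cite{OsE}.

\begin{theorem}[Bernoulli crossed products]\label{thm:bernoulli}
Let $G$ be a countable group containing an expander, and let $B_0\ne\C$
be a tracial von Neumann algebra. No tracial von Neumann algebra
containing $B_0^{\overline\otimes G}\rtimes G$ has a locally reflexive model.
\end{theorem}

\begin{corollary}[Group factors and entropy]\label{cor:groups}
Let $G$ be a countable group containing an expander.
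\begin{enumerate}
\item[\rm(a)] If $K$ is a nontrivial countable group, then $L(K\wr G)$
  has no locally reflexive model.
\item[\rm(b)] If $G\curvearrowright X$ is free, ergodic and probability
  measure preserving, and $L^\infty(X)\rtimes G$ has a locally reflexive
  model, then the action has zero Rokhlin entropy.
\item[\rm(c)] There is a finitely presented group $\Gamma$ such that
  $L(\Gamma)$ has a locally reflexive model, while $L(\Z/2\wr\Gamma)$
  embeds in no free product of algebras $L(\Gamma\times\Lambda_i)$ with
  $\Lambda_i$ exact.
\item[\rm(d)] There is a finitely presented ICC group whose factor has
  no locally reflexive model.
\end{enumerate}
\end{corollary}

The closest earlier result is due to Dong and Dong \cite{DD}, who proved
that $C^*_{\mathrm r}(K\wr G)$ is not locally reflexive when $G$ is
nonexact and $K$ is nontrivial. That theorem concerns one particular
dense subalgebra, whereas ours exclude all of them. We have not decided
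whether Theorem~\ref{thm:bernoulli} holds for every nonexact group, or
whether commutative algebras $D$ suffice in Theorem~\ref{thm:main}.

The proof of Theorem~\ref{thm:main} produces a finite family of unitaries
and a sequence of linear operator inequalities for it. The $j$th
inequality holds under a central projection $z_j$ and fails, by a fixed
margin, under $1-z_j$. A locally reflexive model would contain
approximate copies of this family for uncountably many patterns of values
of the $z_j$, and no two of them could be close in norm. This use of
separability goes back to Junge and Pisier \cite{JP} and to Ozawa
\cite{OzU}. Testing local reflexivity against closed projections is in
the spirit of Kirchberg's inner exactness \cite{Kir2011}.

The inequalities are spectral gap estimates for twisted graph Laplacians.
The graphs come from Elek's characterization of property~A \cite{El}.
The twists come from strongly convergent representations of products of
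free groups \cite{HT,MT}. We combine the twists at different scales in a
way modeled on diagonal products of lamplighter groups \cite{BZ}.

\section{Local reflexivity and weak closures}

A \emph{tracial} von Neumann algebra is one with a faithful normal
tracial state $\tau$, and $\|b\|_2=\tau(b^*b)^{1/2}$. Inclusions of
von Neumann algebras are unital. The symbol $\otimes$ denotes the minimal
tensor product, and $\re b=(b+b^*)/2$.

\begin{definition}
A $C^*$-algebra $A$ is \emph{locally reflexive} if the inclusion of each
finite-dimensional subspace of $A^{**}$ can be approximated, pointwise in
the weak$^*$ topology, by complete contractions into $A$. A \emph{locally
reflexive model} of a von Neumann algebra $N$ is an ultraweakly dense
$C^*$-subalgebra of $N$ with this property.
\end{definition}

When $A$ is unital and the subspace is an operator system, the
approximating maps can be taken unital and completely positive
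\cite[Theorem~5.1]{EH}. Subalgebras and unitizations of locally reflexive
algebras are locally reflexive; see \cite[\S2]{ZD1}.

\begin{lemma}\label{lem:separable}
Let $N$ be a tracial von Neumann algebra with a locally reflexive model,
and let $C_0\subset N$ be a separable $C^*$-subalgebra. There is a
separable unital locally reflexive $C^*$-subalgebra $A\subset N$ with
$C_0\subset A''$.
\end{lemma}

\begin{proof}
By Kaplansky density, each element of a countable dense subset of $C_0$
is the $\|\cdot\|_2$-limit of a bounded sequence in the model. Let $A$ be
generated by these sequences and $1$.
\end{proof}

\begin{lemma}\label{lem:inequalities}
Let $A$ be unital and locally reflexive, let $\pi$ be a unital
representation of $A$, and let $(x_i)_{i\in I}$ be a finite family in
$\pi(A)''$. Let $\mathcal S$ be the set of families $(y_i)_{i\in I}$ in
$A$ such that
\[
  \re\sum_i a_i\otimes x_i\geq0
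  \quad\Longrightarrow\quad
  \re\sum_i a_i\otimes y_i\geq0
\]
for every $C^*$-algebra $Q$ and all $a_i\in Q$. Then $(x_i)$ belongs to
the strong closure of $\pi(\mathcal S)$.
\end{lemma}

\begin{proof}
Identify $\pi(A)''$ with a central summand of $A^{**}$, and let
$F\subset A^{**}$ be the operator system spanned by $1$ and the
$x_i,x_i^*$. If $\theta\colon F\to A$ is unital and completely positive,
then $\id_Q\otimes\theta$ is positive, so $(\theta(x_i))\in\mathcal S$.
By local reflexivity, $(x_i)$ lies in the weak closure of
$\pi(\mathcal S)$. This set is convex, so its weak and strong closures
agree.
\end{proof}

\section{Proof of the main theorem}

\subsection{An obstruction from central projections}

A state $\varphi$ on a $C^*$-algebra $C\supset C_0$ is
\emph{$C_0$-central} if $\varphi(bb_0)=\varphi(b_0b)$ for all $b\in C$
and $b_0\in C_0$.

\begin{proposition}\end{proposition}
\end{document}
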